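\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Zeros of differences]{The Critical Order for Zeros of Differences of Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: Primary 30D35, Secondary 39A10, 31A15}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
The derivative of a transcendental meromorphic function $f$ of order less than one has infinitely many zeros. Bergweiler and Langley asked whether slow growth forces the same for the difference $\Delta f(z)=f(z+1)-f(z)$. We show that the critical order for this question is $2/3$. First, $\Delta f$ has infinitely many zeros if the order of $f$ is less than $2/3$, and more generally if the orders satisfy $2\rho(f)+\rho(\Delta f)<2$. Second, for every order in $[2/3,1)$ we construct a function with $2\rho(f)+\rho(\Delta f)=2$ whose difference has no zeros.
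\end{abstract}

\maketitle

\section{Introduction and Main Results}

A basic aim of difference Nevanlinna theory is to find out how far the operator
$$\Delta f(z)=f(z+1)-f(z)$$
can take over the role of the derivative. (We use the notation of \cite{Hayman}, and $\rho(f)$ is the order of $f$.) For proximity functions the analogy holds in a very wide range. The lemma on logarithmic differences was proved for finite order by Halburd and Korhonen \cite{HK} and by Chiang and Feng \cite{CF}. It was extended to hyper-order less than one in \cite{HKT}, and to minimal hyper-type by Zheng and Korhonen \cite{ZK}, who worked with $\delta$-subharmonic functions. The zeros of $\Delta f$, which replace the critical points in the difference second main theorem \cite{HK2}, are much less understood. Even their existence is unclear. For the derivative one has the following result of Eremenko, Langley and Rossi \cite{ELR} and Hinchliffe \cite{Hin}; see also \cite{BE}.

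\medskip
\noindent{\bf Theorem A.} {\sl If $f$ is a transcendental meromorphic function with $\liminf_{r\to\infty}T(r,f)/r=0$, then $f'$ has infinitely many zeros.}
\medskip

Bergweiler and Langley \cite{BL} asked whether this remains true for $\Delta f$, and they obtained three partial answers.

\medskip
\noindent{\bf Theorem B.} {\sl Let $f$ be a transcendental meromorphic function.
\begin{itemize}
\item[(1)] If $f$ has lower order less than one and only finitely many pairs of poles of $f$ differ by $1$, then $\Delta f$ has infinitely many zeros.
\item[(2)] It can happen that $f$ has order one and lower order zero, while $\Delta f$ has order zero and only one zero.
\item[(3)] If $T(r,f)=O((\log r)^2)$, then at least one of $\Delta f$ and $\Delta f/f$ has infinitely many zeros.
\end{itemize}}
\medskip

Langley \cite{La} extended (3) to order less than $1/6$. For related results on zeros and fixed points of differences, see \cite{CS}. To our knowledge, no bound on the order alone was known to force zeros of $\Delta f$, and no counterexample of order less than one was known. We determine the exact bound, which differs from the one for the derivative.

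\begin{thm}\label{main}
If $f$ is a transcendental meromorphic function with $\rho(f)<2/3$, then $\Delta f$ has infinitely many zeros. There is a meromorphic function of order $2/3$ whose difference has no zeros.
\end{thm}

This follows from two more precise statements. Let $\sigma(f)$ be the exponent of convergence of the poles of $f$, each counted once.

\begin{thm}\label{pos}
Let $f$ be a meromorphic function such that $\Delta f$ is transcendental and $\rho(\Delta f)<1$. If
$$\rho(\Delta f)+2\sigma(f)<2,$$
then $\Delta f$ has infinitely many zeros.
\end{thm}

\begin{thm}\label{neg}
For every $\rho\in(0,2/3]$ there is a meromorphic function $f$ such that $\Delta f$ has no zeros, $\rho(\Delta f)=\rho$ and $\rho(f)=\sigma(f)=1-\rho/2$.
\end{thm}

If $f$ is transcendental of order less than one, then $\Delta f$ is transcendental \cite[Lemma 2.1]{BL}. Also $\rho(\Delta f)$ and $\sigma(f)$ do not exceed $\rho(f)$. So these two theorems imply Theorem \ref{main}. The example in Theorem B(2) corresponds to the endpoint $\rho=0$ of Theorem \ref{neg}. Theorem \ref{pos} also shows that order less than one suffices whenever $\sigma(f)\le1/2$. Since every polynomial is the difference of a polynomial, Theorem \ref{main} has the following consequence.

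\begin{cor}
If $f$ is a transcendental meromorphic function with $\rho(f)<2/3$, then $\Delta^nf-p$ has infinitely many zeros for every $n\ge1$ and every polynomial $p$.
\end{cor}

Here is an informal explanation of the exponent. Suppose that $\Delta f$ has $n$ poles in $|z|<r$. Near a saddle point of $|\Delta f|$ of modulus about $r$, the natural unit of length is $r/\sqrt n$. The topology behind Theorem A calls for a zero near such a point. A row of poles $a,a+1,\dots,a+k$ of $f$ can take the place of this zero, but only if $k$ is at least about $r/\sqrt n$. The total number $n+r/\sqrt n$ of poles is smallest when $n\approx r^{2/3}$.

Our starting point comes from the proof of Theorem B(3) in \cite{BL}: one integrates where $\Delta f$ is small to find an asymptotic value $A$, and then compares $f-A$ with $\Delta f$. We use instead the quotient $H=(g-A)/\Delta f$, where $g$ is an exact primitive of $\Delta f$ in a slit plane. In Section 2 we construct $A$ by means of a quadratic estimate for the harmonic measure that passes through the slits. In Section 3 we show, by an induction on scales, that the singular part of $H$ is controlled by the square of the length of the slits. Theorem \ref{pos} is proved in Section 4 and Theorem \ref{neg} in Section 5.

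\section{A Primitive of the Difference}

In Sections 2--4 we assume that $f$ satisfies the hypotheses of Theorem \ref{pos} and that $\Delta f$ has finitely many zeros. Write
$$\Delta f=P/h,\qquad u=\log|h|,$$
where $P$ is a polynomial, $h$ is a transcendental entire function, and they have no common zeros. Fix $\rho,\sigma$ and $\ep>0$ such that $1/\ep$ is an integer and
$$\rho(\Delta f)<\rho<1,\qquad \sigma>\max\{\sigma(f),1/2\},\qquad \rho+2\sigma+30\ep<2.$$

Let $S_0$ be the union of the segments $[a-1,a]$ over the poles $a$ of $f$, and let $\mu_0$ be length measure on $S_0$. Since $\sigma<1$, the components of $S_0$ are compact segments of length at least one. All zeros of $h$ lie in $S_0$. Both endpoints of each component are zeros of $h$, because exactly one of $f(z)$, $f(z+1)$ has a pole there. The function
$$g(z)=\int_0^1f(z+x)\,dx$$
is holomorphic in $\C\setminus S_0$, and $g'=\Delta f$.

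We write $D(a,t)$ for an open disk and $cD$ for the disk concentric with $D$ and $c$ times as large. For a measure $\mu$ we put $\mu(a,t)=\mu(D(a,t))$. Set
$$B(a,t)=\max_{|z-a|\le t}u(z),\qquad \Theta(a,t)=1+B(a,2t)-B(a,t).$$
For large $t$ we have $B(0,t)\le t^\rho$ and $\mu_0(0,t)\le t^\sigma$. By the three circles theorem, $\Theta(a,t)$ is non-decreasing in $t$. If $D(a',t')\subset D(a,t)$, then
\begin{equation}\label{mono}
\Theta(a',t')\le\Theta(a',2t)\le 1+B(a,8t)-B(a,t)\le3\Theta(a,4t).
\end{equation}
The Poisson--Jensen formula gives
\begin{equation}\label{PJ}
\#\{\text{zeros of $h$ in }D(a,t)\}+\frac1t\iint_{D(a,t)}|\nabla u|\le C\,\Theta(a,4t).
\end{equation}

From now on $r$ is a large parameter, and $C,c$ are positive constants independent of $r$. We put
$$\lambda=\log r,\qquad N=\lambda^{2/3},\qquad L=\exp(\lambda^{3/4}).$$
Thus $L=r^{o(1)}$, while $L$ exceeds $\lambda^C$ and $C^N$ for each fixed $C$. We let $S$ be a union of components of $S_0$, which may depend on $r$, and we let $\mu$ be length measure on $S$.

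We need two standard consequences of the Carleman--Tsuji estimate \cite[pp.~112--117]{Tsuji}. The second is the product inequality that underlies \cite{BCGJ}.

\begin{lem}\label{CT}
Let $v,v'$ be non-negative continuous subharmonic functions in $D(a,d)$, and let $0<t<d$.
\begin{itemize}
\item[(1)] If $v$ has a zero on $|z-a|=s$ for every $s$ in a measurable set $J\subset(t,d)$, then
$$\sup_{D(a,t)}v\le C\exp\Big(-\frac12\int_J\frac{ds}s\Big)\sup_{D(a,d)}v.$$
\item[(2)] If $vv'\equiv0$, then
$$\sup_{D(a,t)}v\,\sup_{D(a,t)}v'\le C\,\frac{t^2}{d^2}\,\sup_{D(a,d)}v\,\sup_{D(a,d)}v'.$$
\end{itemize}
\end{lem}

Green functions and harmonic measures are always extended by zero outside their domains. The square in the next lemma is essential for us.

\begin{lem}\label{leak}
Let $D$ be a disk of radius at most $r^C$ with $\partial D\cap S=\emptyset$, and let $U=D\cap\{u>\tau\}$. Let $\Omega$ be the component of $U\setminus S$ containing a point $z_0$. Put
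$$d(\zeta)=\dist(\zeta,\{z_0\}\cup\partial D),\qquad \eta=\int_D\frac{d\mu(\zeta)}{d(\zeta)}.$$
Then $\omega(z_0,\partial D\setminus\overline\Omega,U)\le C\lambda^4\eta^2$.
\end{lem}

\begin{proof}
We may assume that $\lambda\eta$ is smaller than a suitable constant. Let $U_1$ be the union of those components of $U\setminus\overline\Omega$ whose closures meet $\partial D$; there are finitely many. Put $E=U\cap\partial U_1$, so that $E\subset S\cap\overline\Omega$.

Let $v_0$ be the Green function of $U\setminus\overline{U_1}$ with pole $z_0$, and let $v_1$ be the harmonic measure of $\partial D\setminus\overline\Omega$ in $U_1$. These functions are subharmonic in $D\setminus\{z_0\}$, and $v_0v_1=0$. Let $\omega_0,\omega_1$ be their Riesz measures, and let $G$ be the Green function of $U$. The Riesz decompositions of $v_1$ and $v_0$ in $U$ give
\begin{equation}\label{double}
\omega(z_0,\partial D\setminus\overline\Omega,U)=\int_EG(z_0,\zeta)\,d\omega_1(\zeta)
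=\int_E\int_EG(\zeta,\zeta')\,d\omega_0(\zeta')\,d\omega_1(\zeta).
\end{equation}

For $\zeta\in E$ let $\ell(\zeta)$ be the largest $t\le d(\zeta)/2$ with $\mu(\zeta,t)\ge t/\lambda$. Since $\mu(\zeta,d(\zeta)/2)\le2\eta d(\zeta)$ and the slits have length at least one, $1\le\ell(\zeta)\le2\lambda\eta d(\zeta)$. By Vitali's lemma there are disjoint disks $D(a_j,\ell_j)$, with $a_j\in E$ and $\ell_j=\ell(a_j)$, and a partition of $E$ into sets $E_j\subset D(a_j,5\ell_j)$. With $d_j=d(a_j)$ we have
\begin{equation}\label{suml}
\sum_j\ell_j/d_j\le2\lambda\eta.
\end{equation}

A circle about $a_j$ of radius less than $d_j$ meets both $\Omega$ and $U_1$. Hence it meets $S$ or leaves $U$. By the maximality of $\ell_j$, the radii in $[\ell_j,d_j/2]$ for which it meets $S$ have bounded logarithmic measure. So Lemma \ref{CT}(1) gives
\begin{equation}\label{half}
\sup_{D(a_j,t')}v\le C(t'/t)^{1/2}\sup_{D(a_j,t)}v,\qquad \ell_j\le t'\le t\le d_j/2,
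\end{equation}
for non-negative $v$ that are subharmonic in $D(a_j,t)$ and vanish outside $U$. By inversion, the corresponding estimate holds for the exteriors of these disks.

We estimate the part $I_{ij}$ of \eqref{double} with $\zeta\in E_i$ and $\zeta'\in E_j$. The argument is symmetric in $v_0$ and $v_1$, so assume $\ell_i\le\ell_j$. With a small constant $c$, put
$$t=\max\{|a_i-a_j|,\ell_j\},\qquad t_i=\min\{t,cd_i\},\qquad t_j=\min\{t,cd_j\}.$$
Let $\alpha=\sup_{D(a_j,10t_j)}v_0$ and $\beta=\sup_{D(a_i,10t_i)}v_1$. Jensen's formula and \eqref{half} give
$$\omega_1(E_i)\le C\sup_{D(a_i,10\ell_i)}v_1\le C(\ell_i/t_i)^{1/2}\beta.$$
Since $G(\zeta,\zeta')\le C\lambda+\log^+(\ell_j/|\zeta-\zeta'|)$, they also show that the potential $q=\int_{E_j}G(\cdot,\zeta')\,d\omega_0(\zeta')$ satisfies everywhere
$$q\le C\lambda\sup_{D(a_j,10\ell_j)}v_0\le C\lambda(\ell_j/t_j)^{1/2}\alpha.$$
We claim that
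$$\sup_{E_i}q\le C\lambda(\ell_i/t_i)^{1/2}(\ell_j/t_j)\,\alpha.$$
If $t>100\ell_j$, apply the exterior form of \eqref{half} to $q$ at $a_j$, and then \eqref{half} in $D(a_i,t_i/2)$. If $t\le100\ell_j$, apply \eqref{half} at $a_i$ to $v_0+q$, which is subharmonic there. This proves the claim, and hence
$$I_{ij}\le C\lambda\,\frac{\ell_i\ell_j}{t_it_j}\,\alpha\beta.$$
In $D(a_j,d_j/2)$ we have $v_0\le C\lambda$, and $v_1\le1$ everywhere. If $t\le c\min\{d_i,d_j\}$, then $d_i\asymp d_j$ and Lemma \ref{CT}(2) gives $\alpha\beta\le C\lambda t^2/d_j^2$. Otherwise $t_i\asymp d_i$, $t_j\asymp d_j$ and $\alpha\beta\le C\lambda$. In both cases $I_{ij}\le C\lambda^2\ell_i\ell_j/(d_id_j)$. Now sum and use \eqref{suml}.
\end{proof}

Call a circle $\gamma=\partial D(a,s)$ \emph{free} if
$$\int_{D(a,2s)}\frac{d\mu(\zeta)}{\dist(\zeta,\gamma)}\le\lambda^2\,\frac{\mu(a,4s)}s.$$
A free circle misses $S$, and
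\begin{equation}\label{free}
\mu(z,t)/t\le\lambda^2\mu(a,4s)/s\qquad(z\in\gamma,\ t\le s).
\end{equation}
If $1\le t\le r^C$ and $\mu(a,8t)\le t/\lambda$, then a proportion $1-o(1)$ of the radii in $[t,2t]$ give free circles. Indeed, the radii with $\dist(\gamma,S)<1$ have measure at most $C\mu(a,8t)$. Over the remaining radii the left side has integral at most $C\lambda\mu(a,4t)$, and Chebyshev's inequality applies.

Call a point $z$ \emph{safe} if $u(z)\ge-r$ and
\begin{equation}\label{safe}
\frac{\mu(z,t)^2}{t^2}\,\big(2+B(z,t)-u(z)\big)\le\frac1L\qquad\text{for all }t>0.
\end{equation}

\begin{lem}\label{own}
Let $D$ be a disk with free boundary and radius $R\in[8,r^C]$. Let $z\in\frac12D$ be safe and let $\tau\le u(z)-1$. Put $U=D\cap\{u>\tau\}$, and let $\Omega$ be the component of $U\setminus S$ containing $z$. In $U$ write $w=u-\tau=w_0+w_1$, where $w_0$ and $w_1$ are the harmonic extensions of the boundary values of $w$ on $\partial D\cap\overline\Omega$ and on $\partial D\setminus\overline\Omega$, respectively. Then $w_1(z)\le w(z)/3$.
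\end{lem}

\begin{proof}
Let $\gamma_0=\{z\}$. Choose free circles $\gamma_1,\dots,\gamma_{n-1}$ about $z$ with radii $s_k\in[4^{k-1},2\cdot4^{k-1}]$, for as long as $2\cdot4^{k-1}\le R/4$, and let $\gamma_n=\partial D$. The disk bounded by $\gamma_1$ misses $S$.

For $z_0\in\gamma_k\cap\Omega$ apply Lemma \ref{leak} in the disk bounded by $\gamma_{k+1}$. Here $\eta=0$ if $k=0$, and $\eta\le C\lambda^2\mu(z,Cs_k)/s_k$ otherwise. Since $w(z)\ge1$, we have $w_1\le w\le(1+B(z,t)-u(z))w(z)$ in $U\cap D(z,t)$. So \eqref{safe} yields
$$\sup_{\gamma_k\cap\overline\Omega}w_1\le\sup_{\gamma_{k+1}\cap\overline\Omega}w_1+C\lambda^8L^{-1}w(z).$$
The supremum for $\gamma_n$ is zero, and $n\le C\lambda$. The lemma follows.
\end{proof}

We also need a bound for lengths of paths. Let $D=D(a,R)$ satisfy $\mu(D)\le R$. By \eqref{PJ} and the coarea formula, every interval of length one contains a $\tau$ for which $D\cap\{u=\tau\}$ has length at most
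\begin{equation}\label{path}
CR\,\Theta(a,4R).
\end{equation}
For such $\tau$, any two points of a component of $(D\cap\{u>\tau\})\setminus S$ can be joined within it by a path whose length has a bound of the form \eqref{path}. To see this, follow the straight segment and make a detour along each boundary component that it meets.

In Section 3 we shall alter $g$ near some of the slits. So let $\tilde g$ be any smooth function on $\C\setminus S$ such that
\begin{equation}\label{adm}
|\nabla\tilde g|\le L|\Delta f|,\qquad \tilde g=g\ \text{ in }\{|z|>5r\}\setminus S_0.
\end{equation}

\begin{lem}\label{poly}
There is $A\in\C$, depending only on $f$, such that
$$|\tilde g(z)-A|\le r^Ce^{-u(z)}$$
for every safe point $z$ with $|z|\le5r$.
\end{lem}

\begin{proof}
Let $z,z'$ be safe points in $D(0,32r)$ with $u(z)\le u(z')$. Take $D=D(0,R)$ with free boundary and $R\asymp r^{3/(1-\rho)}$, and take $\tau\in[u(z)-2,u(z)-1]$ as in \eqref{path}.

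Suppose that $z$ and $z'$ lie in different components of $U\setminus S$. Let $w_0,w_1$ be the functions of Lemma \ref{own} for $z$. That lemma, applied to $z$ and to $z'$, gives $w_1(z)\le w(z)/3$ and $w_0(z')\le w(z')/3$. The functions $(w_0-w_1)^+$ and $(w_1-w_0)^+$, extended by zero, are subharmonic in $D$ and have product zero. They are at least $1/3$ at $z$ and $z'$, respectively. Lemma \ref{CT}(2) gives $1/9\le C(r/R)^2(R^\rho+r)^2$, which is false for large $r$.

So $z$ and $z'$ lie in the same component, and integration along a path yields
\begin{equation}\label{two}
|\tilde g(z)-\tilde g(z')|\le r^Ce^{-u(z)}.
\end{equation}

For large $j$ choose a circle $|z|=r_j\in[2^j,2^{j+1}]$ that is free for $S=S_0$ and $r=2^j$. Let $z_j$ be a point where $u$ attains its maximum on this circle. By \eqref{free} and $\rho+2\sigma<2$, the point $z_j$ is safe for every $S$ whenever $r\asymp2^j$. Applying \eqref{two} with $S=S_0$ and $\tilde g=g$, we get
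$$|g(z_j)-g(z_{j+1})|\le2^{Cj}e^{-u(z_j)}.$$
As $h$ is transcendental, $u(z_{j+2})-u(z_j)\to\infty$. Hence $g(z_j)$ tends to a limit $A$, and $|g(z_j)-A|\le2^{Cj}e^{-u(z_j)}$. Finally apply \eqref{two} with $z'=z_j$, where $8r\le2^j<16r$.
\end{proof}

\section{The Singular Part of the Quotient}

Put $\A=\{r/2<|z|<4r\}$. For integers $0\le k\le1/\ep-1$, let $\A_k$ consist of the points of $\A$ at distance more than $k\ep r/4$ from $\partial\A$, and set
$$\delta=\ep^3,\qquad W=r^\ep,\qquad K_k=r^{(k+1)\delta}\le r^{\ep^2},\qquad\Lambda_k=W^{21}r^{5k\ep^2}\le r^{26\ep}.$$
In this section $\mu_0$ is restricted to $D(0,8r)$. Define
$$\M(z,s)=\sup_{d\ge\max\{s,1\}}\frac{\mu_0(z,d)^2}d,\qquad\M(z)=\M(z,1).$$

We first remove the slits near which $u$ varies little. Call a disk $D=D(a,t)$ with $a\in\A$ \emph{tame} if
$$t\le r^{2\ep^2}\mu_0(D),\qquad S_0\cap20D\subset D,\qquad\Theta(a,20t)\le N.$$
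Then $1/2\le t=o(r)$. By Vitali's lemma we can select tame disks $D$ such that the disks $3D$ are disjoint and every tame disk lies in some $11D$. Every slit in a tame disk then lies in a selected one. From now on $S$ is the part of $S_0$ outside the selected disks.

For a selected $D$, the function $u$ is harmonic in $20D\setminus\overline D$, and Harnack's inequality gives $u\ge B(a,20t)-CN$ in $3D\setminus2D$. So the oscillation of $g$ in this ring is at most $Ct|P(a)|e^{CN-B(a,20t)}$. Using a cutoff function, replace $g$ in $3D$ by a smooth function that is constant in $2D$, the constant being a value of $g$ in the ring. The resulting function $\tilde g$ satisfies \eqref{adm}. Put
$$H=\frac{\tilde g-A}{\Delta f}.$$
Then $H$ is smooth in $\A\setminus S$. It is holomorphic outside the disks $3D$, and $|\bar\partial H|\le L$ in them.

Call a disk $D(a,t)$ \emph{$K$-heavy} if
$$t\le K\mu(a,t)\sqrt{\Theta(a,t)}.$$
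Call a point \emph{$K$-good} if it is not the center of a $K$-heavy disk.

Let $z\in\A$ be $K_0$-good, so that $\dist(z,S)\ge K_0-1$. If $h$ has no zero in $D(z,1/4)$, put $z^*=z$; then $B(z,1/4)-u(z)\le3\Theta(z,1/8)$ by Harnack's inequality. Otherwise $\tilde g$ is constant in $D(z,1/4)$, and we choose $z^*$ with $|z^*-z|=1/8$ and $u(z^*)=B(z,1/8)$. In both cases $|H(z)|\le2|H(z^*)|$ and
$$B(z^*,t)-u(z^*)\le C\log(2+t)\,\Theta(z,2t),\qquad t\ge1.$$
It follows that $z^*$ is safe, even with $r^{-\delta}$ in place of $1/L$ in \eqref{safe}. For $t\le r$ this uses the goodness of $z$, and for $t>r$ it uses $\rho+2\sigma+30\ep<2$. By Lemma \ref{poly},
\begin{equation}\label{crude}
|H(z)|\le r^C\qquad\text{for all $K_0$-good }z\in\A.
\end{equation}

The main work is to improve this bound.

\begin{prop}\label{key}
Let $0\le k\le1/\ep-1$ and let $z\in\A_k$ be $K_k$-good. If $1\le t<W^k$ and $\Theta(z,t)\ge N/3$, then
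$$|H(z)|\le\Lambda_k\Big(\frac t{\Theta(z,t)}+\M(z)\Big).$$
\end{prop}

To prepare for the induction, fix $k$ and put $K=K_k$. For each point of $\A$ that is not $K$-good, take the largest $K$-heavy disk centered there. Vitali's lemma gives disjoint disks $D_i=D(a_i,t_i)$ among these such that the disks $5D_i$ cover all such points, and in particular $S\cap\A$. We call the $D_i$ the \emph{holes} of level $k$. They satisfy
$$t_i=K\mu(D_i)\sqrt{\Theta(a_i,t_i)},\qquad1\le t_i\le r^{1-10\ep}.$$
By \eqref{mono}, the holes with $t_i\le s$ and $6D_i\cap D(\zeta,s)\ne\emptyset$ satisfy
\begin{equation}\label{sumt}
\sum t_i\le2K\mu(\zeta,32s)\sqrt{\Theta(\zeta,32s)}\qquad\text{and}\qquad\sum t_i\le Cs.
\end{equation}
For the second inequality, apply the first to $D(a_i,8s)$ for one of these holes and use the maximality of $t_i$.

Choose smooth functions $0\le\chi_i\le1$ with $\chi_i=0$ in $5D_i$, $\chi_i=1$ outside $6D_i$ and $|\nabla\chi_i|\le C/t_i$. Put $\chi=\prod\chi_i$. Then $\chi H$ is smooth in $\A$. By \eqref{crude}, both $\chi H$ and $\bar\partial(\chi H)$ are bounded by $r^C$.

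\begin{lem}\label{steep}
Every hole $D(a,t)$ satisfies $\Theta(a,Lt)\ge N$.
\end{lem}

\begin{proof}
Suppose not. By \eqref{PJ} there is $T=100^jt$, with $0\le j\le CN$, such that $h$ has no zeros in $T/2\le|z-a|\le40T$.

If the ring $T\le|z-a|\le20T$ missed $S_0$, then $D(a,T)$ would be tame, because $T\le100^{CN}K\sqrt N\mu(a,t)$. This would contradict $\mu(a,t)>0$. So a component of $S_0$ meets this ring. Its endpoints are zeros of $h$, so one of them lies outside $D(a,40T)$. Thus it has length at least $20T$ inside $D(a,40T)$.

As $D(a,40T)$ is not heavy, this component does not belong to $S$. It therefore lies in a selected tame disk $D$ of radius at least $10T$. But then $D(a,t)\subset20D$, which again contradicts $\mu(a,t)>0$.
\end{proof}

\begin{lem}\label{mass}
Assume that Proposition \ref{key} holds for $k$. Let $Y\subset\A_k\cap D(\zeta,s)$ be a measurable set that meets $6D_i$ only for holes with $t_i\le s$ and $8Lt_i<W^k$. Then
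$$\iint_Y|\bar\partial(\chi H)|\le r^{3\ep^2}\Lambda_k\,s\,\M(\zeta,s).$$
\end{lem}

\begin{proof}
Consider first $\chi\bar\partial H$, and the selected tame disks $D$ for which $3D$ meets $Y$. If all their radii are at most $s$, the integral is at most $CLr^{4\ep^2}\mu_0(\zeta,5s)^2$. If one has radius $t>s$, the integral is at most $\pi Lst\le CLr^{4\ep^2}s\,\mu_0(\zeta,5t)^2/t$. Both bounds are sufficient.

At a $K$-good point $\xi\in Y\cap6D_i$, Lemma \ref{steep} and \eqref{mono} allow us to use Proposition \ref{key} with $t=8Lt_i$. Hence
$$\iint_Y|H\bar\partial\chi|\le C\Lambda_k\sum_i\Big(\frac{Lt_i^2}{\Theta(a_i,t_i)}+\frac1{t_i}\iint_{6D_i}\M\Big),$$
where the sum is over the holes with $6D_i\cap Y\neq\emptyset$. The first terms add up to $LK^2\sum\mu(D_i)^2\le LK^2\mu_0(\zeta,8s)^2$.

For the second terms, bound $\M(\xi)$ by $2\sum_d\mu_0(\xi,d)^2/d$, where $d$ runs over the $O(\lambda)$ powers of two in $[1,Cr]$. Fix $d$. A hole with $t_i\ge d$ contributes at most $C\mu_0(7D_i)^2$, by Fubini's theorem. Each point lies in at most $C\lambda$ of the disks $7D_i$, so these holes give at most $C\lambda^2\mu_0(\zeta,Cs)^2$.

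A hole with $t_i<d$ contributes at most $Ct_i\mu_0(a_i,7d)^2/d$. If $d\le s$, group these holes by the squares of a grid of side $d$. By \eqref{sumt}, $\sum t_i\le Cd$ in each group, so the total is at most $C\mu_0(\zeta,Cs)^2$. If $d>s$, then \eqref{sumt} bounds the total by $Cs\,\mu_0(\zeta,Cd)^2/d$. Since $K^2\le r^{2\ep^2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $k=0$ there is nothing to prove. Let $k\ge1$ and assume the result for $k-1$. Given $z$ and $t$, put
$$T=8L^2t,\qquad\Theta^*=\Theta(z,T/L).$$

\medskip
\noindent{\bf (I)} Assume that $\Theta^*\le W^{10}$. Take $D=D(z^*,R)$ with free boundary and $R\in[Lt/8,Lt/4]$. Take $\tau\in[u(z^*)-2,u(z^*)-1]$ as in \eqref{path}, and use the notation of Lemma \ref{own} for $z^*$. We claim that some $z'\in\overline\Omega$ lies on a free circle about $z^*$ and satisfies
$$u(z')\ge u(z^*)+\lambda^{4/3}.$$

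This is clear if $w\ge\lambda^2$ somewhere on $\partial D\cap\overline\Omega$. Otherwise $w_0\le\lambda^2$, while $w_0(z^*)\ge2/3$. By Lemma \ref{CT}(1), the radii less than $R$ of the circles about $z^*$ that leave $U$ then have logarithmic measure $O(\log\lambda)$. So $U$ contains a free circle about $z^*$ of radius at least $\sqrt L\,t$. Since $w_0\not\equiv0$, the component $\Omega$ reaches $\partial D$, and so it contains this circle. By convexity, the maximum of $u$ on the circle is at least $u(z^*)+cN\log L$. This proves the claim.

The point $z'$ is safe, by \eqref{free} and the strong form of \eqref{safe} at $z^*$. Integrate from $z^*$ to $z'$ along a path as in \eqref{path}, and apply Lemma \ref{poly} at $z'$. We obtain
$$|H(z)|\le CL^2t\,\Theta^*+1\le W^{21}t/\Theta(z,t).$$

\medskip
\noindent{\bf (II)} Assume that $\Theta^*>W^{10}$. Let $K=K_{k-1}$, and let $D_i$ and $\chi$ be the holes and the cutoff of level $k-1$. Put
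$$s_0=\frac T{W^2},\qquad\Lambda'=r^{3\ep^2}\Lambda_{k-1},\qquad H_0=\frac{W^{10}T}{\Theta^*}+r^{\ep^2}\Lambda'\M(z).$$
Note that $H_0\ge1/r$. It suffices to prove $|H(z)|\le3H_0$.

\emph{Step 1: subtracting the small holes.} Let $Y$ be $D(z,2T)$ with the closed disks $\overline{6D_i}$, $t_i\ge s_0$, removed. Define
$$\psi(\zeta)=\frac1\pi\iint_Y\frac{\bar\partial(\chi H)(\xi)}{\zeta-\xi}\,dA(\xi),\qquad F=\chi H-\psi.$$
Then $F$ is holomorphic in $Y$ and $|F|\le r^C$.

Since $z$ is $K_k$-good, \eqref{mono} shows that every $LK$-heavy disk $D(a,s)$ satisfies
\begin{equation}\label{far1}
s\le CLr^{-\delta}|a-z|.
\end{equation}
In particular $\chi(z)=1$, and Lemma \ref{mass} applies to $Y\cap D(z,s)$ for every $s$. Summing over dyadic rings gives $|\psi(z)|\le H_0$. Here and below, the part of the integral with $|\zeta-\xi|<r^{-C'}$ is negligible for a large constant $C'$, because $|\bar\partial(\chi H)|\le r^C$. It remains to show $|F(z)|\le2H_0$, and we may assume $|F(z)|>H_0$.

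Call a disk \emph{big} if it is $LK$-heavy and has radius at least $s_0$. If $D(a,s)$ is big and $|a-z|\le2T$, then the goodness of $z$ gives
\begin{equation}\label{bigsteep}
\Theta(a,s)\ge\Big(\frac{s_0}{LK\mu(z,3T)}\Big)^2\ge W^{-4}\Theta^*.
\end{equation}

Put $M_0=r^\delta\M(z)$. For $|\zeta-z|\le T$ define
$$s(\zeta)=\max\big(\{s_0\}\cup\{s\ge1:\mu_0(\zeta,s)^2\ge M_0s\}\big).$$
Then $\M(\zeta,s(\zeta))\le M_0$. Since $\mu_0(\zeta,s)^2\le(s+|\zeta-z|)\M(z)$ for $s\geq1$, we also have
\begin{equation}\label{far2}
s(\zeta)\le2r^{-\delta}|\zeta-z|\qquad\text{if }s(\zeta)>s_0.
\end{equation}
Call $\zeta$ \emph{irregular} if $|\zeta-a|\le L^2\max\{s,s(\zeta)\}$ for some big disk $D(a,s)$, and \emph{regular} otherwise. In the first case $|a-z|\le2T$, by \eqref{far1} and \eqref{far2}.

\emph{Step 2: circles on which $H$ is large.} Let $\zeta$ be regular with $|F(\zeta)|\ge H_0$. We show that there is a circle about $\zeta$, with radius in $[s(\zeta),Ls(\zeta)]$, on which
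\begin{equation}\label{flat}
H_0/4\le|H|\le r^C.
\end{equation}

The disk $D(\zeta,2Ls(\zeta))$ lies in $Y$. Let $[s,2s]\subset[s(\zeta),Ls(\zeta)]$. No big disk is centered at $\zeta$, so by \eqref{sumt} the disks $6D_i$ meeting $D(\zeta,2s)$ have total radius at most $Cs/L$. Thus $\chi=1$ on the circle for a proportion $1-o(1)$ of the radii $s'\in[s,2s]$.

On the circle of radius $s'$, and up to a negligible term, $|\psi|$ is at most
$$\iint_Y\frac{|\bar\partial(\chi H)(\xi)|\,dA(\xi)}{\max\{r^{-C'},\,||\xi-\zeta|-s'|\}}.$$
By Lemma \ref{mass}, the integral of $|\bar\partial(\chi H)|$ over $Y\cap D(\zeta,d)$ is at most $\Lambda'M_0d$ for all $d\ge s(\zeta)$. So the mean of the last expression over $s'\in[s,2s]$ is at most $C\lambda\Lambda'M_0=o(H_0)$. Hence $|\psi|\le H_0/4$ on the circle for a proportion $1-o(1)$ of the radii.

Finally apply Lemma \ref{CT}(1) to $\log^+(2|F|/H_0)$, which is at most $C\lambda$ and is at least $\log2$ at $\zeta$. It shows that $|F|\ge H_0/2$ on the whole circle, except for radii in a set of logarithmic measure $O(\log\lambda)=o(\log L)$. So some circle has all three properties, and \eqref{flat} follows.

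\emph{Step 3: a domain near which $u$ is almost constant.} To each irregular $\zeta$, with its big disk $D(a,s)$, assign a disk $Q$. If $s\ge s(\zeta)$, let $Q=D(a,s)$ and call it of the first kind. Otherwise let $Q=D(\zeta,s(\zeta))$ and call it of the second kind.

Apply Vitali's lemma to each kind separately. We obtain finitely many disks $Q_j=D(b_j,s_j)$, disjoint within each kind, such that the disks $Q_j^*=5L^2Q_j$ cover the irregular points. Each $Q_j^*$ contains the big disk associated with $Q_j$. Put $d_j=|b_j-z|$. By \eqref{far1} and \eqref{far2}, $s_j\le CLr^{-\delta}d_j$.

Let $V$ be the component containing $z$ of the set
$$\Big\{\zeta\in D(z,T)\setminus\bigcup\overline{Q_j^*}:\ |F(\zeta)|>H_0\Big\}.$$
Step 2 applies at every point of $\overline V$. Cover $\overline V$ by disks bounded by circles from Step 2, starting with the center $z$ and always taking a center that is not yet covered. The centers are $s_0$-separated, so there are at most $CW^4$ disks. Discard each disk that lies in another. Since $\overline V$ is connected, the remaining circles form a connected set $\Gamma$ of length at most $CW^4T$.

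By \eqref{adm} and \eqref{flat}, $|\nabla\tilde g|\le4L|\tilde g-A|/H_0$ on $\Gamma$. As $u=\log|H|+\log|P|-\log|\tilde g-A|$, the oscillation of $u$ on $\Gamma$ is at most
$$CLW^4T/H_0+C\lambda\le W^{-5}\Theta^*.$$
Put $v=(u-\max_\Gamma u)^+$. By the maximum principle, $v$ vanishes on $\overline V$ and on $D(z,s_0)$. Hence
\begin{equation}\label{vup}
\sup_{D(z,2d)}v\le C\lambda\,\Theta(z,d),\qquad d\le2T.
\end{equation}
On the other hand, for every disk $D(b,s)$ that meets $\Gamma$,
\begin{equation}\label{vlow}
\sup_{D(b,2s)}v\ge\Theta(b,s)-1-W^{-5}\Theta^*.
\end{equation}

\emph{Step 4: harmonic measure in $V$.} The disk $D(z,T/L)$ meets $\Gamma$. By \eqref{vlow} and the maximum principle, every circle about $z$ of radius at least $2T/L$ contains a point where $v>0$, and so leaves $V$. Lemma \ref{CT}(1) gives
$$\omega(z,\partial D(z,T),V)\le CL^{-1/2}.$$

Suppose that $\overline V$ meets $\overline{Q_j^*}$, and let $D(a,s)$ be the big disk associated with $Q_j$. A common point lies in one of our covering disks $D(\zeta,s')$. Since $\zeta$ is regular, $Ls'<|\zeta-a|\le s'+6L^2s_j$. So $2Q_j^*$ meets $\Gamma$. Then \eqref{vlow}, \eqref{mono} and \eqref{bigsteep} give
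\begin{equation}\label{vQ}
\sup_{8Q_j^*}v\ge\Theta(a,s)/4.
\end{equation}
Let $G_V$ be the Green function of $V$ with pole $z$. We have $vG_V=0$, and $G_V\le C\lambda$ in $D(b_j,d_j/2)$. By Jensen's formula,
$$\omega_j:=\omega(z,\partial Q_j^*,V)\le C\sup_{8Q_j^*}G_V.$$

If $Q_j$ is of the first kind, Lemma \ref{CT}(2), \eqref{vup} and \eqref{vQ} yield
$$\omega_j\le C\lambda^2L^4\,\frac{s_j^2}{\Theta(b_j,s_j)}\,\frac{\Theta(z,d_j)}{d_j^2}\le L^7K^2\mu(Q_j)^2\,\frac{\Theta(z,d_j)}{d_j^2}.$$
The sum over those $j$ with $d\le d_j<2d$ is at most
$$L^7K^2\mu(z,4d)^2\Theta(z,4d)/d^2\le CL^7r^{-2\delta}.$$

If $Q_j$ is of the second kind, then $\mu_0(Q_j)^2\ge M_0s_j$. By \eqref{vQ}, $G_V$ has a zero on every circle about $b_j$ surrounding $8Q_j^*$. So Lemma \ref{CT}(1) yields
$$\omega_j\le C\lambda L(s_j/d_j)^{1/2}\le L^2\mu_0(Q_j)(M_0d_j)^{-1/2}.$$
The sum over $d\le d_j<2d$ is at most $CL^2r^{-\delta/2}$.

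There are $O(\lambda)$ dyadic values of $d$. On the rest of $\partial V$ we have $|F|=H_0$, and $|F|\le r^CH_0$ throughout $V$. The two-constants theorem gives
$$\log\frac{|F(z)|}{H_0}\le C\lambda\big(L^{-1/2}+r^{-\delta/3}\big)=o(1).$$
This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{pos}}

From now on $H=(g-A)/\Delta f$, with the original function $g$. Outside $S_0$ it satisfies
\begin{equation}\label{ode}
H'=1+\phi H,\qquad\phi=\frac{h'}h-\frac{P'}P.
\end{equation}
Put $\beta=2\sigma+27\ep-1$, so that $0<\beta<1-\rho$.

Apply Lemma \ref{mass} with $k=1/\ep-1$, $Y=\{r\le|z|\le3r\}$, $\zeta=0$ and $s=4r$. We obtain a smooth function $H_r$ on this annulus with
$$|H_r|\le r^C,\qquad\iint_Y|\bar\partial H_r|\le r^{1+\beta}.$$
It equals $H$ outside finitely many disks, whose radii add up to $o(r)$ by \eqref{sumt} and the definition of tame disks. Take $r=2^j$, and join consecutive functions along circles near which both equal $H$. After cutting off in a fixed disk, we get a smooth function $H^*$ on $\C$ that vanishes near the origin, has polynomial growth, and satisfies
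$$\iint_{|z|<R}|\bar\partial H^*|=O(R^{1+\beta}).$$
Moreover $H^*=H$ near $|z|=s$ for a proportion $1-o(1)$ of the radii $s\in[R,2R]$.

Define
$$\psi(z)=\frac1\pi\iint_\C\bar\partial H^*(\xi)\Big(\frac1{z-\xi}+\frac1\xi\Big)dA(\xi).$$
Since $0<\beta<1$, the integral converges and $\iint_{|z|<R}|\psi|=O(R^{2+\beta})$. Hence the entire function $Q=H^*-\psi$ is a polynomial.

By Hadamard's theorem $h'/h=\sum1/(z-z_n)$, summed over the zeros of $h$. We discard the radii within distance one of some $|z_n|$ and average over the others. For each large $R$ this gives a circle $\gamma=\{|z|=s\}$, with $s\in[R,2R]$, on which
$$H=Q+\psi,\qquad\int_\gamma|\psi|\,|dz|=O(R^{1+\beta}),\qquad|\phi|\le R^{\rho-1}\log^2R.$$

Suppose that $Q$ is constant. Divide \eqref{ode} by $z$ and integrate by parts over $\gamma$. Then
$$2\pi i=\int_\gamma\Big(\frac H{z^2}-\frac{\phi H}z\Big)dz=O(R^{\beta+\rho-1}\log^2R)\to0,$$
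which is impossible.

So $Q$ is not constant. Divide \eqref{ode} by $Q$ and integrate in the same way. Then
$$\int_\gamma\phi\,dz=\int_\gamma\Big(\frac{HQ'}{Q^2}-\frac1Q-\frac{\phi\psi}Q\Big)dz=O(1).$$
Thus $h$ has finitely many zeros. This is impossible for a transcendental entire function of order less than one, and Theorem \ref{pos} is proved.\qed

\section{Differences without Zeros}

We prove Theorem \ref{neg}. As in the example of \cite{BL}, we look for an entire function $h$ such that the residues of $1/h$ cancel in finite groups, each lying in a progression $b+\mathbb Z$. Our groups are long strings of consecutive zeros, together with one pair of zeros near each saddle point between two strings. The notation of this section is independent of Sections 2--4.

We begin with a model of the saddle. The function $\int_0^\kappa e^{x^2}dx$ has a zero $\kappa_0\ne0$. Otherwise, being odd and of order two, it would equal $\kappa e^{c\kappa^2}$, and differentiation shows this to be false. Clearly $\kappa_0$ is not real. Changing its sign if necessary, we may assume that
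$$a=\frac1{i\sqrt2\,\kappa_0}$$
has negative real part. Put $y_0=|\kappa_0|+1$. For $(\xi,\kappa)$ near $(0,\kappa_0)$ define
$$J(\xi,\kappa)=\frac{e^{-(\xi+\kappa)^2}-e^{-(\xi-\kappa)^2}}{2\kappa},\qquad
I(\xi,\kappa)=\int_{\operatorname{Im}x=-y_0}\frac{e^{-x^2}\,dx}{(x-\xi)^2-\kappa^2}.$$
Here $J$ is the sum of the residues of the integrand of $I$.

The function $Z(\kappa)=\int e^{-x^2}(x-\kappa)^{-1}dx$, taken along the same line, satisfies $Z'=-2\kappa Z-2\sqrt\pi$. Taking its odd part, we find
$$I(0,\kappa)=-\frac{2\sqrt\pi}\kappa\,e^{-\kappa^2}\int_0^\kappa e^{x^2}dx.$$
At $(0,\kappa_0)$ we therefore have $I=J=\partial_\kappa J=0$, $\partial_\xi J\ne0$ and $\partial_\kappa I\ne0$. So the map
$$\Psi(\xi,\alpha)=(J,I)\big(\xi,\kappa_0/(1+\alpha)\big)$$
vanishes at the origin and is biholomorphic near it. Fix a sufficiently small closed ball $\mathcal B\subset\C^2$ about the origin.

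Let $q$ be large. For $j\ge1$ take parameters $y_j=(\xi_j,\alpha_{j+1})\in\mathcal B$, and let $\alpha_1=0$. Below, $o(1)$ refers to $q\to\infty$ and is uniform in $j$ and in the parameters. Put
$$m_j=\lceil q^{\rho j}\rceil,\qquad k_j=\Big\lceil\frac{q^{j+1}\sqrt{m_j}}{m_{j+1}}\Big\rceil,\qquad a_j=aq^j(1+\alpha_j),$$
$$\Pi(z)=\prod_{j\ge1}\prod_{l=0}^{m_j-1}\Big(1-\frac z{a_j+l}\Big).$$
Let $\sigma_j=a_{j+1}m_j/m_{j+1}$, so that $|\sigma_j|\asymp q^{j+1-\rho}$. For $1/3<|z/\sigma_j|<3$, the strings $j$ and $j+1$ dominate the logarithmic derivative, and
$$\frac{z\Pi'(z)}{\Pi(z)}=m_j\Big(1-\frac z{\sigma_j}+o(1)\Big).$$
By Rouch\'e's theorem and the maximum principle, $\Pi'$ has exactly one zero $s_j=\sigma_j(1+o(1))$ in $1/2\le|z/\sigma_j|\le2$, and in this annulus
\begin{equation}\label{saddle}
\frac{z\Pi'(z)}{\Pi(z)}=m_j\Big(1-\frac z{s_j}\Big)(1+o(1)).
\end{equation}

Set $\nu_j=is_j\sqrt{2/m_j}$ and $b_j=s_j+\nu_j\xi_j$. By the choice of $a$,
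$$k_j/\nu_j=\kappa_0/(1+\alpha_{j+1})+o(1).$$
Define
$$h(z)=\Pi(z)\prod_{j\ge1}\Big(1-\frac z{b_j+k_j}\Big)\Big(1-\frac z{b_j-k_j}\Big),\qquad h_j(z)=\frac{h(z)}{(z-b_j)^2-k_j^2}.$$
Then $h$ is an entire function of order $\rho$ with simple zeros.

In the annulus above, the logarithmic derivative of $h_j/\Pi$ is $O(j/|z|)$, and $j/\sqrt{m_j}=o(1)$. So \eqref{saddle} gives, locally uniformly in $x$,
$$\frac{h_j(s_j+\nu_jx)}{h_j(s_j)}=e^{x^2}(1+o(1)).$$
Let $\Gamma_j$ be the circle $z=s_j(1+y_0\sqrt{2/m_j})e^{i\theta}$, $|\theta|\le\pi$. It encloses exactly the first $j$ strings and the first $j$ pairs. In the variable $x$ it tends to the line $\operatorname{Im}x=-y_0$. By \eqref{saddle},
$$\log\Big|\frac{\Pi(s_je^{i\theta})}{\Pi(s_j)}\Big|=m_j\big(1-\cos\theta+o(1)\theta^2\big),$$
and hence $|h_j(s_j)/h_j(z)|\le C\exp(-m_j\theta^2/10)$ on $\Gamma_j$. By dominated convergence,
$$E_j:=\nu_jh_j(s_j)\Big(\sum_\pm\operatorname*{Res}_{b_j\pm k_j}\frac1h,\ \int_{\Gamma_j}\frac{dz}h\Big)=\Psi(y_j)+o(1).$$

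Each $E_j$ depends continuously on $(y_i)_{i\geq1}\in\mathcal B^{\mathbb N}$ in the product topology, because the products converge locally uniformly in $z$ and uniformly in the parameters. Fix $q$ so large that
$$(y_j)_{j\ge1}\longmapsto\big(\Psi^{-1}(\Psi(y_j)-E_j)\big)_{j\ge1}$$
maps the compact convex set $\mathcal B^{\mathbb N}$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, and there $E_j=0$ for all $j$. For these parameters the residues of $1/h$ add up to zero over each pair, and therefore also over each string.

The zeros $c$ of $h$ lie in a narrow sector about the direction of $a$. So in some sector about the positive real axis we have $\operatorname{Re}(z/c)\le0$ for all of them. There $|1-z/c|\ge\max\{1,|z/c|\}$, and $1/h(z)=O(|z|^{-2})$. Thus
$$f(z)=-\sum_{n=0}^\infty\frac1{h(z+n)}$$
is meromorphic in $\C$, and $\Delta f=1/h$ has no zeros.

It remains to find the order of $f$. Its poles are simple, and its residue at $z$ is minus the sum of the residues of $1/h$ at $z,z+1,\dots$. A string or pair contained in this sequence contributes zero. So every pole of $f$ lies in the progression of some string or pair, between its two ends. It follows that
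$$n(r,f)\le\sum_{q^j\le Cr}(m_j+2k_j)=O(r^\rho+r^{1-\rho/2}).$$
For $|z|=r$, the terms of the series with $n\ge Cr$ have a bounded sum. Estimating the other terms from the product for $h$, we get
$$\log^+|f(z)|\le\sum_{|c|\le C'r}\log^+\frac{|c|}{|\operatorname{Im}(z-c)|}+O(r^\rho).$$
Hence $m(r,f)=O(r^\rho\log r)$. Since $\rho\le2/3$, we conclude that $\sigma(f)\le\rho(f)\le1-\rho/2$. Theorem \ref{pos} gives $\sigma(f)\ge1-\rho/2$, and Theorem \ref{neg} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BE} W. Bergweiler and A. Eremenko, On the singularities of the inverse to a meromorphic function of finite order, Rev. Mat. Iberoamericana 11 (1995), 355--373.

\bibitem{BL} W. Bergweiler and J. K. Langley, Zeros of differences of meromorphic functions, Math. Proc. Cambridge Philos. Soc. 142 (2007), 133--147.

\bibitem{BCGJ} C. J. Bishop, L. Carleson, J. B. Garnett and P. W. Jones, Harmonic measures supported on curves, Pacific J. Math. 138 (1989), 233--236.

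\bibitem{CS} Z.-X. Chen and K. H. Shon, On zeros and fixed points of differences of meromorphic functions, J. Math. Anal. Appl. 344 (2008), 373--383.

\bibitem{CF} Y.-M. Chiang and S.-J. Feng, On the Nevanlinna characteristic of $f(z+\eta)$ and difference equations in the complex plane, Ramanujan J. 16 (2008), 105--129.

\bibitem{ELR} A. Eremenko, J. K. Langley and J. Rossi, On the zeros of meromorphic functions of the form $f(z)=\sum_{k=1}^\infty a_k/(z-z_k)$, J. Anal. Math. 62 (1994), 271--286.

\bibitem{HK} R. G. Halburd and R. J. Korhonen, Difference analogue of the lemma on the logarithmic derivative with applications to difference equations, J. Math. Anal. Appl. 314 (2006), 477--487.

\bibitem{HK2} R. G. Halburd and R. J. Korhonen, Nevanlinna theory for the difference operator, Ann. Acad. Sci. Fenn. Math. 31 (2006), 463--478.

\bibitem{HKT} R. Halburd, R. Korhonen and K. Tohge, Holomorphic curves with shift-invariant hyperplane preimages, Trans. Amer. Math. Soc. 366 (2014), 4267--4298.

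\bibitem{Hayman} W. K. Hayman, Meromorphic Functions, Clarendon Press, Oxford, 1964.

\bibitem{Hin} J. D. Hinchliffe, The Bergweiler--Eremenko theorem for finite lower order, Results Math. 43 (2003), 121--128.

\bibitem{La} J. K. Langley, Value distribution of differences of meromorphic functions, Rocky Mountain J. Math. 41 (2011), 275--291.

\bibitem{Tsuji} M. Tsuji, Potential Theory in Modern Function Theory, Maruzen, Tokyo, 1959.

\bibitem{ZK} J. Zheng and R. Korhonen, Studies of differences from the point of view of Nevanlinna theory, Trans. Amer. Math. Soc. 373 (2020), 4285--4318.

\end{thebibliography}

\end{document}
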